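\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1.\ }}
\DeclareMathOperator{\sgn}{sgn}
\def\cc{\mathbf{c}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathcal{H}}

\begin{document}

\title{Cluster algebras and admissible companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seven proved that a skew-symmetric matrix which is mutation-equivalent to an acyclic one has an admissible quasi-Cartan companion, that these companions are compatible with mutation, and that they define admissible cuts. We determine how far this theorem extends. For a connected quiver of infinite mutation type, these conclusions hold if and only if the mutation class avoids two configurations on four vertices. It follows that such a quiver has a symmetric twin if and only if it is totally proper. The connected quivers for which the four-vertex test is insufficient all come from surfaces or have type $X_6$ or $X_7$. We also show that the mere existence of admissible companions throughout a mutation class is decided on five vertices, and we remove the symmetrizability assumption from the construction of companions by $\cc$-vectors.
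\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Quasi-Cartan companions \cite{BGZ} connect the exchange matrices of a cluster algebra with root systems and reflection groups. Seven \cite{S1} showed that, in the mutation class of an acyclic quiver, companions can be chosen so that their signs follow the cycles of the quivers and are compatible with mutation. In this paper we replace acyclicity by a condition on four-vertex subquivers. The condition is necessary, and for connected quivers it is sufficient outside an explicit family of finite mutation type.

We first fix the terminology. An $n\times n$ integer matrix $B$ is \emph{sign-skew-symmetric} if $\sgn B_{i,j}=-\sgn B_{j,i}$ for all $i,j$. With $[b]_+=\max(b,0)$, its \emph{mutation} $B'=\mu_k(B)$ is given by
\[
B'_{i,j}=\begin{cases}-B_{i,j}&\text{if $k\in\{i,j\}$,}\\
B_{i,j}+[B_{i,k}]_+[B_{k,j}]_+-[-B_{i,k}]_+[-B_{k,j}]_+&\text{otherwise.}\end{cases}
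\]
We call $B$ an \emph{exchange matrix} if its whole mutation class is sign-skew-symmetric; skew-symmetrizable matrices are examples. The \emph{diagram} $\Gamma(B)$ has an edge $i\to j$ of weight $w_{ij}=|B_{i,j}B_{j,i}|$ whenever $B_{j,i}>0$. If $B$ is skew-symmetric, we also view $\Gamma(B)$ as a quiver in which this edge has multiplicity $B_{j,i}$. Subdiagrams are always induced, and \emph{cycles} are always chordless. A mutation class \emph{contains} a diagram if that diagram is a subdiagram of $\Gamma(B')$ for some member $B'$.

A \emph{(quasi-Cartan) companion} of $B$ is a matrix $A$ with $A_{i,i}=2$ such that $|A_{i,j}|=|B_{i,j}|$ and $\sgn A_{i,j}=\sgn A_{j,i}$ for $i\ne j$. An edge $\{i,j\}$ is \emph{positive} if $A_{i,j}>0$. The companion is \emph{admissible} if the number of positive edges is odd on each oriented cycle and even on each non-oriented cycle. If, moreover, each oriented cycle has just one positive edge, the positive edges form an \emph{admissible cut}. We call such a cut \emph{balanced} if each non-oriented cycle has equally many positive edges in its two directions. For $\epsilon=\pm1$, the mutation $A'=\mu_k^\epsilon(A)$ is defined by $A'_{k,k}=2$ and, for $i,j\ne k$,
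\begin{gather*}
A'_{i,k}=\epsilon\sgn(B_{k,i})A_{i,k},\qquad A'_{k,j}=\epsilon\sgn(B_{k,j})A_{k,j},\\
A'_{i,j}=A_{i,j}-\sgn(A_{i,k}A_{k,j})[B_{i,k}B_{k,j}]_+.
\end{gather*}
The two choices of $\epsilon$ differ by a sign change in the $k$-th row and column. We call $A$ a \emph{twin} of $B$ (a ``symmetric twin'' in \cite{FLST}) if every sequence of mutations takes $A$ to a companion of the mutated matrix.

Finally, a \emph{seed} with respect to an initial matrix $B_0$ is a triple $(\cc,\cc^\vee,B)$ obtained by mutations from the triple in which $B=B_0$ and $\cc$, $\cc^\vee$ are the standard basis. Mutation at $k$ is defined when the nonzero entries of $\cc_k$ have a common sign $\epsilon=\sgn\cc_k$. It negates $\cc_k$ and $\cc_k^\vee$, and for $i\neq k$ it sets
\begin{equation}\label{eq:c}
\cc'_i=\cc_i+[\epsilon B_{k,i}]_+\cc_k,\qquad (\cc_i^\vee)'=\cc_i^\vee+[-\epsilon B_{i,k}]_+\cc^\vee_k .
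\end{equation}
For skew-symmetric $B_0$ we have $\cc^\vee=\cc$. We write $A_0$ for the generalized Cartan matrix of $B_0$, that is, its companion without positive edges. Our starting point is the following.

\begin{theorem}[{Seven \cite{S1}}]\label{th:seven}
Let $B_0$ be skew-symmetric with acyclic diagram. For every seed, $A=(\cc_i^TA_0\cc_j)$ is an admissible companion and a twin of $B$. An edge $i\to j$ is positive if and only if $\sgn\cc_i=1$ and $\sgn\cc_j=-1$, and these edges form an admissible cut.
\end{theorem}

This rests on work of Speyer and Thomas \cite{ST}, and it was extended to skew-symmetrizable $B_0$ in \cite{S2}. Twins also exist for unpunctured surfaces and for the elliptic types $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$ \cite{FLST}. Fomin and Neville \cite{FN} introduced the stronger property of being \emph{totally proper}, which we recall in Section~\ref{sec:pre}. Mutation-acyclic quivers have this property by Neville \cite{N}; see \cite{SS} for the skew-symmetrizable case.

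Our condition involves the two types of diagrams in Figure~\ref{fig}. Each consists of an oriented triangle $i\to k\to j\to i$ and a fourth vertex $l$ which is a source or a sink. In a \emph{vortex}, $l$ is adjacent to $i$, $j$ and $k$. In a \emph{kite}, $l$ is adjacent to $i$ and $j$ only, and $w_{ij}<w_{ik}w_{kj}$. The vortex appears as an obstruction in \cite{S1}, and by \cite{FN} it is the only obstruction to total properness when every quiver in the mutation class is complete.

\begin{figure}[ht]
\[
\xymatrix@R=12pt{&i\ar[dl]&\\ k\ar[dr]&&l\ar[ul]\ar[dl]\ar[ll]\\ &j\ar[uu]&}
\qquad\qquad
\xymatrix@R=12pt{&i\ar[dl]&\\ k\ar[dr]&&l\ar[ul]\ar[dl]\\ &j\ar[uu]&}
\]
\caption{a vortex and a kite}\label{fig}
\end{figure}

Our main result is the following. Here $X_6$ and $X_7$ are the mutation-finite quivers of Derksen and Owen \cite{DO}.

\begin{theorem}\label{th:main}
Let $B$ be skew-symmetric with connected diagram. Suppose that the mutation class of $B$ is infinite or, more generally, that it does not come from a triangulated surface and is not the class of $X_6$ or $X_7$. Then the following are equivalent.
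\begin{itemize}
\item[(i)] The class contains no vortex and no kite.
\item[(ii)] $B$ has a twin.
\item[(iii)] Every member of the class has an admissible companion whose positive edges form a balanced cut, and every mutation of an admissible companion of a member is an admissible companion.
\item[(iv)] $B$ is totally proper.
\end{itemize}
\end{theorem}

Condition (i) is much weaker than mutation-acyclicity. For example, it holds for every skew-symmetric matrix of rank two, of any size, because mutation preserves the rank while vortices and kites have nonzero Pfaffian. Some exceptions in the theorem are unavoidable: a once-punctured annulus satisfies (i) but not (ii), and a pair of pants satisfies (ii) but not (iv).

\begin{corollary}\label{cor:main}
The mutation class of a connected quiver contains no vortex and no kite if and only if the quiver is totally proper or mutation-finite. A connected quiver which has a twin is totally proper or comes from a triangulated surface.
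\end{corollary}

One may also ask only for the existence of admissible companions, as in \cite[Theorem~1.2]{S1}, with no compatibility under mutation. We answer this for all exchange matrices.

\begin{theorem}\label{th:five}
Every member of the mutation class of an exchange matrix has an admissible companion if and only if every diagram with at most five vertices contained in the class has one. The number five cannot be lowered.
\end{theorem}

Lastly, the construction by $\cc$-vectors needs no symmetrizability. We deduce this from Theorem~\ref{th:seven} and the unfolding theorem of Huang and Li \cite{HL}, who showed that acyclic sign-skew-symmetric matrices are exchange matrices.

\begin{theorem}\label{th:acyclic}
Let $B_0$ be any sign-skew-symmetric matrix with acyclic diagram. In every seed, $\cc_i$ is a real root of $A_0$ with coroot $\cc_i^\vee$, and $A=((\cc_i^\vee)^TA_0\cc_j)$ is an admissible companion and a twin of $B$. Its positive edges are given by the rule of Theorem~\ref{th:seven} and form a balanced cut. Moreover, $B$ is totally proper.
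\end{theorem}

We do not know the analogue of Theorem~\ref{th:main} for skew-symmetrizable matrices, nor an algorithm for testing (i). Section~\ref{sec:pre} contains the tools, and the results are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Let $\HH$ be the family of diagrams contained in a fixed mutation class of exchange matrices, each taken with its principal submatrix. It is closed under mutation and under deletion of vertices. Our statements are invariant under reversing all edges, and we use this symmetry freely.

A \emph{through vertex} of a path or cycle has one incoming and one outgoing edge on it. A \emph{reflection} is a mutation at a source or sink; it preserves the underlying weighted graph and the set of oriented cycles. Suppose that $i\to k\to j$. If there is no edge $j\to i$, then $\mu_k$ produces an edge $i\to j$ of weight at least $w_{ik}w_{kj}$, with equality exactly when $i,j$ were not adjacent. An edge $j\to i$ is kept, deleted or reversed according as $w_{ij}$ is greater than, equal to or less than $w_{ik}w_{kj}$. Indeed, $|B_{i,j}|-|B_{i,k}B_{k,j}|$ and $|B_{j,i}|-|B_{j,k}B_{k,i}|$ have the same sign.

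\begin{lemma}\label{lem:short}
Let $P$ be a path with at least two interior vertices, all of degree two. By mutating and deleting interior vertices, one can shorten $P$ to length two without changing the rest of the diagram or the type of $P$ (directed forwards, directed backwards, or not directed).
\end{lemma}

\begin{proof}
Mutate at a through vertex, delete it, and repeat. If there is no through vertex, a reflection at an interior vertex creates one.
\end{proof}

Let $R$ be $\ZZ$ or $\ZZ/2$. A \emph{labeling} is a function $d$ from the edges to $R$. For a closed walk $Z$, let $d(Z)$ be the sum of the labels of its forward edges minus the sum for its backward edges. Two labelings are \emph{equivalent} if these values always agree. For a cycle $Z$ with a chosen direction, let $o(Z)$ be $1$ if all edges are forward, $-1$ if all are backward, and $0$ otherwise. We say that $d$ is \emph{correct} on $Z$ if $d(Z)=o(Z)$, and that $d$ is a \emph{grading} if it is correct on all cycles. Labeling positive edges by $1$ and other edges by $0$ identifies admissible companions with $\ZZ/2$-gradings, and balanced cuts with $\ZZ$-gradings that take values in $\{0,1\}$.

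We mutate labelings by the rule for graded quivers of Amiot and Oppermann \cite{AO}. For edges $i\to k$ and $k\to j$ of $\Gamma$, put $s_{ij}=d(i\to k)+d(k\to j)$. The labeling $d'=\mu_kd$ of $\mu_k\Gamma$ is
\begin{align*}
d'(k\to i)&=1-d(i\to k),& d'(j\to k)&=-d(k\to j),\\
d'(i\to j)&=s_{ij},& d'(j\to i)&=1-s_{ij}
\end{align*}
on those of these edges that exist, and it equals $d$ elsewhere. This operation respects equivalence. Call $d$ \emph{stable} if $d$ and all its iterated mutations are correct on all triangles.

Let $d$ be the $\ZZ/2$-labeling of a companion $A$. As in \cite[Proposition~3.2]{BGZ}, the defining formulas show that $\mu_k^{\epsilon}(A)$ is a companion of $\mu_k(B)$ exactly when $d$ is correct on the triangles having $k$ as a through vertex. In that case its labeling, for $\epsilon=-1$, is $\mu_kd$. Every triangle has a through vertex, so twins are the same as stable $\ZZ/2$-labelings.

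Call a vertex $k$ \emph{singular} if there are an oriented triangle $i\to k\to j\to i$ and a cycle $Z\not\ni k$ through the edge $j\to i$ such that $\mu_k$ reverses this edge, the rest of $Z$ is not a directed path, and $i,j$ are the only neighbors of $k$ on $Z$. Then $k$ is also singular in $\mu_k\Gamma$. By Lemma~\ref{lem:short}, singular vertices occur in $\HH$ if and only if $\HH$ contains a kite.

\begin{proposition}\label{prop:mut}
Let $d$ be a grading of $\Gamma$. If $k$ is singular, then $\mu_kd$ is not a grading. Otherwise $\mu_kd$ is correct on every cycle $Z$ of $\mu_k\Gamma$ such that $k\in Z$ or the subdiagram $Z\cup\{k\}$ has a grading.
\end{proposition}

\begin{proof}
Put $d'=\mu_kd$, and first let $k\in Z$. If $k$ is a source or sink of $Z$, the same vertices form a non-oriented cycle of $\Gamma$, and $d'(Z)=d(Z)=0$. Otherwise $Z$ contains a path $j\to k\to i$ of total label $1-s_{ij}$. If $Z$ is a triangle, $d'$ is correct on it by definition. If not, $\Gamma$ has an edge $j\to i$ with label $1-s_{ij}$, and $Z-\{k\}$ is a cycle of $\Gamma$ with the same total label and the same value of $o$.

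Now let $k\notin Z$. Suppose that $k$ has three or more neighbors on $Z$, or two non-adjacent ones. Then $Z$ is a sum of cycles of $Z\cup\{k\}$ through $k$. So $d'$ agrees on $Z$ with any grading of $Z\cup\{k\}$.

In the remaining cases $Z$ and its labels are unchanged, unless it consists of an edge $\{i,j\}$, with $i\to k\to j$ in $\Gamma$, and a path $P$ from $i$ to $j$. Let $f=1$ if $P$ is directed forwards and $f=0$ otherwise; define $g$ in the same way for backwards. The grading $d$ gives $d(P)-s_{ij}=f-1$ if $\Gamma$ has the edge $j\to i$, and $d(P)-s_{ij}=-g$ if it does not. Correctness of $d'$ on $Z$ is the first equation if $\mu_k\Gamma$ has the edge $j\to i$, and the second otherwise. So it fails exactly when $j\to i$ is reversed and $f=g=0$, which is the situation defining a singular vertex.
\end{proof}

The next argument is taken from \cite[Lemma~3.3]{S1}.

\begin{lemma}\label{lem:stable}
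A stable labeling is a grading.
\end{lemma}

\begin{proof}
Let $Z$ be a cycle of length at least four. Mutating at a through vertex and deleting it gives a shorter cycle with the same values of $d$ and $o$. If $Z$ has no through vertex, mutation at any of its vertices creates one and preserves these values. Now use induction.
\end{proof}

We next recall the definitions of \cite{FN}, which make sense for any exchange matrix. A \emph{cyclic ordering} places the vertices at distinct points of $\mathbb{R}/\ZZ$. Let $\theta(i\to j)\in(0,1)$ be the length of the positively directed arc from $i$ to $j$; the signed sums of $\theta$ along closed walks are the \emph{winding numbers}. A \emph{wiggle} exchanges two consecutive non-adjacent vertices. Two orderings are related by wiggles if and only if they have the same winding numbers \cite[Section~3]{FN}. A vertex $k$ is \emph{proper} if $\theta(i\to k)+\theta(k\to j)<1$ for all $i\to k\to j$. The \emph{proper mutation} at such a vertex applies $\mu_k$ and moves $k$ forwards past all its out-neighbors and none of its in-neighbors. A diagram is \emph{totally proper} if it has an ordering from which every sequence of mutations can be performed by proper mutations and wiggles.

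\begin{proposition}\label{prop:proper}
Every $\ZZ$-grading is equivalent to one with values in $\{0,1\}$. A diagram is totally proper if and only if it has a stable $\ZZ$-labeling.
\end{proposition}

\begin{proof}
Given an ordering, cut the circle at a point, and label an edge by $1$ if its arc contains that point and by $0$ otherwise. The values of this labeling $d$ on closed walks are the winding numbers. If $k$ is proper and we cut just before $k$, then $d(i\to k)=1$ and $d(k\to j)=0$. It follows that $d$ is correct on the triangles with through vertex $k$, and that the proper mutation has labeling $\mu_kd$. So a totally proper ordering gives a stable labeling. For the other assertions it suffices, by Lemma~\ref{lem:stable} and the criterion for wiggles, to show the following: for any $\ZZ$-grading $d$ and any vertex $k$, some ordering has winding numbers $d(Z)$ and makes $k$ proper.

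Add a vertex $k^*$, with an edge $k^*\to i$ labeled $1-d(i\to k)$ for each $i\to k$, and an edge $j\to k^*$ labeled $-d(k\to j)$ for each $k\to j$. Give an edge the length $d$ when traversed forwards and $1-d$ when traversed backwards. A cycle $Z$ of $\Gamma$ with $b$ backward edges has length $o(Z)+b\ge1$. Replacing $k$ by $k^*$ in $Z$ lowers the length only when both edges at $k$ are backward; it then drops by one from $o(Z)+b\geq 2$. A cycle through both $k$ and $k^*$ is a square, whose half from $k$ to $k^*$ has length $0$ or $1$ and whose other half has length $1$ or $2$. Thus all cycles have length at least one. The two traversals of a chord have total length one, so the same bound holds for all simple closed walks.

After subtracting $\eta=1/(n+1)$ from the length of every traversal, no closed walk has negative length. Shortest distances then give a real function $h$ on the vertices with $\eta\le d(i\to j)+h(j)-h(i)\le 1-\eta$ for all edges. Perturb $h$ slightly and place each vertex $i$ at $h(i)$ modulo $1$. The winding numbers are $d(Z)$. Each square $i\to k\to j\to k^*\to i$ has winding number one, so $k$ is proper.
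\end{proof}

Our last tool comes from graph theory. A \emph{configuration} is a diagram whose underlying graph is $K_4$ or one of the following, with the paths internally disjoint and no further edges:
\begin{itemize}
\item a \emph{theta}: two vertices joined by three paths of length at least two;
\item a \emph{pyramid}: an apex joined to the three vertices of a triangle by paths, at most one of which has length one;
\item a \emph{prism}: two disjoint triangles joined by three disjoint paths;
\item a \emph{wheel}: a cycle of length at least four (the \emph{rim}) and a vertex joined to it by at least three edges (the \emph{spokes}).
\end{itemize}
A vertex is a \emph{hub} if its deletion leaves a cycle. In a configuration, no vertex of degree two lies in a triangle, and every vertex of degree at least four is a hub. The cycles of a wheel other than the rim are its \emph{sectors}. A configuration $\Gamma$ embeds in the sphere so that its cycles are exactly the face boundaries. Let $e(\Gamma)$ be the sum of $o(Z)$ over these cycles, directed coherently. Then $\Gamma$ has an $R$-grading if and only if $e(\Gamma)=0$ in $R$. Modulo two, $e(\Gamma)$ is the number of oriented cycles.

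\begin{proposition}\label{prop:truemper}
A diagram has an $R$-grading if all the configurations among its subdiagrams have one.
\end{proposition}

\begin{proof}
Truemper's theorem \cite{T,CGK} says that prescribed parities on the chordless cycles of a graph come from a $\ZZ/2$-labeling whenever they do so on every induced configuration. This is the case $R=\ZZ/2$. For $R=\ZZ$, let $F$ be the free abelian group on the cycles and $K$ the kernel of the surjection $F\to H_1(\Gamma,\ZZ)$; it is a direct summand. A homomorphism $F\to R$ comes from a labeling exactly when it vanishes on $K$. Let $K_0\subseteq K$ be generated by the face sums of the configurations. Truemper's theorem gives $\operatorname{Hom}(K/K_0,\ZZ/2)=0$, so $K/K_0$ is finite. Hence $o\colon F\to\ZZ$ vanishes on $K$ if it vanishes on $K_0$.
\end{proof}

\section{Proofs of main results}\label{sec:proof}

We first find the smallest diagrams without a grading. We then show that, in the absence of vortices and kites, one such diagram forces the whole quiver to be mutation-finite.

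Call $\Gamma\in\HH$ \emph{minimal} if it has no $R$-grading and its number $N$ of vertices is as small as possible in $\HH$. By Proposition~\ref{prop:truemper}, it is a configuration with $e(\Gamma)\ne0$ in $R$. Reflections preserve minimality.

\begin{lemma}\label{lem:min}
Let $\Gamma$ be minimal.
\begin{itemize}
\item[(a)] If $k$ is neither singular nor a hub, then $\mu_k\Gamma$ is minimal.
\item[(b)] If $\Gamma$ is a theta, then $N=5$. Otherwise every vertex of degree two is a source or sink, and no two such vertices are adjacent.
\item[(c)] Let $\Gamma$ be a wheel with hub $x$ and $s$ spokes, and let $k$ be a through vertex of the rim which is not a hub. Up to reversal, $x\to k$ and the rim contains $i\to k\to j$; we call $j$ the \emph{partner} of $k$. Then $j$ is adjacent to $x$. If $s\ge4$, then $j\to x$, and one of the following holds:
\begin{itemize}
\item[$\bullet$] $k$ is not singular, $s=4$, and $\mu_k$ deletes $j\to x$;
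\item[$\bullet$] $k$ is singular, $\mu_k$ reverses $j\to x$, and the rest of the other sector containing this spoke is not a directed path.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $\mu_k\Gamma$ has a grading $d$. For a cycle $Z\not\ni k$ of $\Gamma$, the subdiagram $Z\cup\{k\}$ is proper and so has a grading. Then $\mu_kd$ is a grading of $\Gamma$ by Proposition~\ref{prop:mut}.

(b) A theta has $e\ne0$ exactly when its paths have three different types, so Lemma~\ref{lem:short} gives $N=5$. In any other configuration, a vertex of degree two is neither singular nor a hub. If it were a through vertex, mutation at it would put it in a triangle, contrary to (a). If two such vertices were adjacent, reflecting one would make the other a through vertex.

(c) By (b), $k$ has a spoke. The only possible oriented triangle at $k$ is $\{x,k,j\}$, which gives the claim for singular $k$. If $k$ is not singular, then $\mu_k\Gamma$ is a configuration. There $x$ is not a hub, because of the triangle $\{i,k,j\}$, so $x$ has degree at most three. Since $\{x,j\}$ is the only edge at $x$ that can appear or disappear, the claim follows.
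\end{proof}

A rim vertex is not a hub if $s\ge 4$ or if it has a neighbor of degree two. We call a rim edge \emph{special} if it lies in an oriented triangle. Three wheels will be important. Each has a rim path $z_1\to z_2\to z_3\to z_4$ and the four spokes
\[
x\to z_1,\qquad z_2\to x,\qquad x\to z_3,\qquad z_4\to x .
\]
The rim is closed by $z_4\to z_1$ in \emph{type $W$}, by $z_1\to z_4$ in \emph{type $W'$}, and by a source or sink $y$ adjacent to $z_1$ and $z_4$ in \emph{type $\Pi$}. The values of $|e|$ are $1$, $1$ and $2$. Each type is preserved by reversing all edges and exchanging $z_i$ with $z_{5-i}$. If $\mu_{z_1}$ deletes the spoke at $z_2$ and $\mu_{z_2}$ deletes the spoke at $z_1$, then $w_{xz_2}=w_{xz_1}w_{z_1z_2}$ and $w_{xz_1}=w_{z_1z_2}w_{xz_2}$. Hence
\begin{equation}\label{eq:one}
w_{z_1z_2}=1,\qquad w_{xz_1}=w_{xz_2}.
\end{equation}
The same holds for $z_3,z_4$.

\begin{lemma}\label{lem:six}
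Suppose that $R=\ZZ/2$, or that $R=\ZZ$ and $\HH$ contains no kite. If there is a minimal diagram with $N\ge6$, then $R=\ZZ$, there is a minimal wheel, and every minimal wheel has type $\Pi$ with all weights equal to one.
\end{lemma}

\begin{proof}
Let $\Gamma$ be minimal. It is not a theta. Suppose that it is a pyramid. Its apex $k$ is neither singular nor a hub, and has two neighbors of degree two. After reflections, one of these, $r$, is the only in-neighbor or the only out-neighbor of $k$. In $\mu_k\Gamma$ the vertex $r$ has degree four but is not a hub, a contradiction.

Suppose that $\Gamma$ is a prism. Let $i\to k\to j$ lie in one of its triangles, and let $l$ be the third neighbor of $k$; by symmetry $l\to k$. Assume that $k$ is not singular. In $\mu_k\Gamma$ the vertex $j$ gains the neighbor $l$ and is not a hub, so $\mu_k$ deletes $\{i,j\}$. The through vertex of a non-oriented triangle of $\Gamma$ is not singular, so both triangles are oriented. If the other cycle through $\{i,j\}$ were oriented, then $k$ would not be singular, and $i$ would be a through vertex of degree two in $\mu_k\Gamma$. So there are exactly two oriented cycles. Hence $R=\ZZ$ and no vertex is singular. Now $\mu_k$ replaces the triangle by $\{k,l,j\}$ and shortens the connecting path that started at $k$. Repeating this until that path has length zero, we obtain a minimal wheel.

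So let $\Gamma$ be a wheel with hub $x$ and $s$ spokes. A neighbor of a vertex of degree two can be made a through vertex by a reflection, and its partner has a spoke. Thus each sector has at most one vertex of degree two, and adjacent sectors cannot both have one. As $N\ge6$, this gives $s\ge4$.

\case{Case 1} \emph{$s=4$.} Then $N\le7$. Let $y,z_1,z_2,z_3$ be consecutive on the rim, with $y$ of degree two. By Lemma~\ref{lem:min}(c) we may assume that $x\to z_1\to z_2\to x$ and $y\to z_1$. We claim:

\smallskip
($*$) if $z_1$ is not singular, then $z_3$ has a spoke and $z_2\to z_3$.
\smallskip

\noindent Indeed, in that case $\mu_{z_1}$ deletes $z_2\to x$. After a reflection at $y$ it still does so, and $z_1$ is still not singular. Mutation at $z_1$ now leaves $z_2$ with degree two and with an edge $z_2\to z_1$. So ($*$) follows from Lemma~\ref{lem:min}(b).

If $N=7$, both triangles are oriented by Lemma~\ref{lem:min}(c), and no other cycle is. Then $R=\ZZ$, and $z_3$ has degree two, contrary to ($*$). So the rim is $y,z_1,z_2,z_3,z_4$, and $\{z_3,z_4\}$ is special. If $\{z_2,z_3\}$ were special, we would have $z_3\to z_2$ with $z_1$ not singular, again contrary to ($*$). Thus there are exactly two oriented cycles, and $R=\ZZ$. Now ($*$) and $e(\Gamma)\ne0$ show that $\Gamma$ has type $\Pi$.

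Each $z_i$ can be made a through vertex, so \eqref{eq:one} holds for both special edges in every member of $\HH$ of type $\Pi$. The diagram $\mu_{z_2}\Gamma$ has type $\Pi$, with hub $z_3$ and rim path $z_4\to x\to z_2\to z_1$. Hence $w_{xz_3}=w_{xz_4}=1$, and by symmetry all spokes have weight one. This applies to $\mu_{z_2}\Gamma$ too, so $w_{z_2z_3}=1$. Finally, if $y$ is a sink, then $\mu_{z_1}\Gamma$ has type $\Pi$ with rim path $z_3\to z_4\to y\to z_1$. So the edges at $y$ have weight one.

\case{Case 2} \emph{$s\ge5$.} Every through vertex of the rim is singular, and by Lemma~\ref{lem:min}(b) every oriented sector is a triangle. Call a rim edge \emph{active} if, in $\Gamma$ or after one reflection on the rim, it joins a through vertex to its partner. An active edge is special, and the two rim edges next to it are not.

Every non-special rim edge $p\to q$ has an end on an active edge. Indeed, suppose that neither end is a through vertex. Since we do not have both $x\to p$ and $q\to x$, either $p$ is a source or $q$ is a sink of $\Gamma$. Reflecting there makes the other end a through vertex.

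If no edge is active, then all rim edges are special, their directions alternate, and $e(\Gamma)=0$. So there is an active edge, and hence $R=\ZZ/2$. Suppose that $q\to q'$ is the only one. Then the two edges next to it are the only non-special edges, and no rim vertex is a source or sink of $\Gamma$. By the previous paragraph the rim contains $p\to q\to q'\to p'$, where $p$ is a source and $p'$ is a sink of the rim. The other rim path from $p$ to $p'$ alternates, so it has odd length. The number of oriented cycles is then even, a contradiction.

Thus there are two active edges $\{k,j\}$ and $\{k',j'\}$, necessarily disjoint, where $j$ and $j'$ are the partners. Make $k$ a through vertex, mutate at it and delete it. This contracts $\{k,j\}$ to a vertex whose spoke is directed like that of $k$. One oriented triangle disappears, the two adjacent sectors stay non-oriented, and the rim keeps its type. The operation affects neither the triangle $\{x,k',j'\}$ nor the reflection that may be needed for $k'$, so we can contract $\{k',j'\}$ as well.

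The number of oriented cycles then drops by exactly two, unless a sector with ends $j$ and $j'$ becomes oriented. In that event, taking $k\to j\to x$, we must have $j\to j'$ and $x\to j'\to k'$ in $\Gamma$. Then $j'$ is itself a through vertex with partner $k'$, and exchanging the roles of $j'$ and $k'$ avoids the exception. We obtain a smaller wheel, or $K_4$, with an odd number of oriented cycles. This contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:five}
Let $R=\ZZ$, and suppose that $\HH$ contains no vortex and no kite. If there is a minimal diagram with $N\le5$, then $\HH$ contains a wheel of type $W$. Every wheel of type $W$ in $\HH$ has all weights equal to one.
\end{lemma}

\begin{proof}
An orientation of $K_4$ with $e\ne0$ is a vortex, so $N=5$. Say that a diagram has \emph{type $T$} if it consists of an oriented square $u\to a\to v\to b\to u$, a sink $c$ adjacent to $u$ and $v$ only, and possibly the diagonal $b\to a$. Diagrams of types $T$, $W$ and $W'$ have no grading, so those in $\HH$ are minimal.

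\case{Step 1} \emph{A minimal wheel with four spokes has type $W$ or $W'$.} Every through vertex of the rim lies on a special edge, also after reflections. If the rim is oriented, this gives type $W$. Suppose that the rim is $z_1\to z_2\to z_3\to z_4\leftarrow z_1$. If $z_2\to z_3$ is not special, we get type $W'$. If it is special, then $e\ne0$ shows that no other edge is. Then $z_1$ is a source or $z_4$ is a sink of the wheel, and reflecting it makes the other a through vertex, which is impossible. Suppose finally that the rim has two edges in each direction. If all four are special, then $e=0$. Otherwise, after a reflection if needed, the rim consists of two directed paths of length two. Each has exactly one special edge, and again $e=0$.

\case{Step 2} \emph{The three types.} By Lemma~\ref{lem:min}(c), the mutation $\mu_{z_3}$ takes type $W'$ to type $W$, with hub $z_2$ and special edges $\{x,z_1\}$ and $\{z_3,z_4\}$. Likewise $\mu_{z_3}\mu_{z_1}$ takes type $W$ to type $T$, with $c=x$. Also, $\mu_u$ takes type $T$ to type $W'$, with hub $b$ and rim path $a\to v\to c\to u$.

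In type $W$, \eqref{eq:one} holds for both special edges. So in type $W'$ we have $w_{xz_1}=w_{z_3z_4}=1$ and, by symmetry, $w_{z_1z_2}=1$. For type $T$ this means that $w_{av}=w_{uc}=1$ and that $b\to a$ has weight one after $\mu_u$. Hence the diagonal is absent and $w_{bu}=w_{ua}=1$. Exchanging $u$ with $v$ and $a$ with $b$, we see that all weights are one in type $T$. By \eqref{eq:one}, the same then holds in type $W$.

\case{Step 3} \emph{One of the three types occurs.} A minimal theta has type $T$ up to a reflection. A minimal wheel with three spokes consists of two triangles $\{a,b,u\}$ and $\{a,b,v\}$ and a source or sink $c$ adjacent to $u$ and $v$. Exactly one triangle is oriented, say $a\to v\to b\to a$. If $b\to u\to a$, we have type $T$ up to a reflection. Otherwise we may assume, by symmetry and a reflection, that $u\to a$, $u\to b$ and $v\to c$. Then $\mu_v$ cannot delete $\{a,b\}$, since $b$ would become a through vertex of degree two. So it produces a minimal wheel with four spokes.
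\end{proof}

In the next four lemmas, \emph{$\HH$ consists of quivers and contains no vortex and no kite}. For a vertex $x$, let $x_i$ be the number of arrows $x\to i$ minus the number of arrows $i\to x$.

A \emph{handle} $(u,v,y)$ is a subquiver $u\rightrightarrows v\to y\to u$, and $\{u,v\}$ is its \emph{pair}. The \emph{bowtie} consists of two handles $(u_1,v_1,y_1)$ and $(u_2,v_2,y_2)$ with a common \emph{center} $y=y_1=y_2$. The \emph{dumbbell} consists of two disjoint handles and an arrow $y_1\to y_2$. The quiver $X_6$ is a bowtie with one more vertex, joined to the center by one arrow, and $X_7$ consists of three handles with a common center.

Mutation at the center turns the bowtie into the wheel of type $W$ with unit weights, with rim path $v_1\to u_2\to v_2\to u_1$. Mutating at $y_1$ and then at $y_2$ turns the dumbbell into the wheel of type $\Pi$ with unit weights, with hub $y_2$ and rim path $v_1\to u_2\to v_2\to y_1$.

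Suppose that some member of $\HH$ has no $\ZZ$-grading. By Lemmas~\ref{lem:six} and~\ref{lem:five}, either $N=5$ and $\HH$ contains the bowtie, or $N=6$ and $\HH$ contains the dumbbell but not the bowtie. We call the bowtie in the first case, and the dumbbell in the second, the \emph{core}.

\begin{lemma}\label{lem:handle}
Let $\Gamma\in\HH$ be connected, with a handle $(u,v,y)$ such that $u$ and $v$ have no neighbors outside it. Then all edges at $y$ are simple, all triangles at $y$ are oriented, and every multiple edge of $\Gamma$ is the pair of a handle.
\end{lemma}

\begin{proof}
If $y\to z$ is a multiple edge, then $\mu_y$ produces a kite on $u,v,y,z$, with triangle $v\to z\to y\to v$ and source $u$. The case $z\to y$ is symmetric. Next take an induced path $y,t_1,\dots,t_r$ avoiding $u,v$, and restrict to this path and the handle. Reflections at the $t_i$ direct the path away from $y$. Mutating at $t_1,\dots,t_{r-1}$ then joins $y$ to $t_r$ with the product of the multiplicities. So all edges of such a path are simple.

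Now let an induced path lead from $y$ to $t$, possibly with $t=y$, and let $\{t,z,x\}$ be a triangle with $z,x\notin\{u,v\}$ and $z,x$ not adjacent to the earlier vertices. Restrict to the handle, the path and the triangle. By the above, $\{t,z\}$ and $\{t,x\}$ have multiplicity at most one, also after mutations at $z$ and $x$. If the triangle is not oriented, then, after a reflection if needed, its through vertex is $z$ or $x$. Mutation there creates a multiple edge at $t$, a contradiction. So we may take $t\to z\to x\to t$, and $\mu_z$ shows that $z\to x$ has multiplicity at most two.

Finally, let $\{z,x\}\ne\{u,v\}$ be a multiple edge. On a shortest path from $y$ to $\{z,x\}$, the next to last vertex $t$ is adjacent to both $z$ and $x$, by the first paragraph. The second paragraph shows that $t,z,x$ form a handle.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\Gamma\in\HH$ be connected and have the core as a subquiver. A vertex $x$ outside the core which is adjacent to one of its pairs forms a handle with that pair; if the core is the bowtie, $x$ is not adjacent to the center. All multiplicities in $\Gamma$ are at most two.
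\end{lemma}

\begin{proof}
Restrict first to the core and $x$. For a handle $(u,v,y)$ of the core, mutating at $u$ and exchanging the names $u,v$ restores the core. This \emph{twist} acts by
\[
(x_u,x_v)\mapsto(x_v+2[x_u]_+,\,-x_u),
\]
and the only other entry it can change is $x_y$. If $x_u=-x_v\ge0$, it changes nothing. Otherwise the successive values $p_m$ of $x_u$ form a nonconstant solution of $p_{m+1}+p_{m-1}=2[p_m]_+$, and so they eventually form an increasing arithmetic progression. Thus, if $x$ is adjacent to the pair, twisting gives $x_u>0>x_v$, with $x_u$ arbitrarily large unless $x_u=-x_v>0$ from the start.

Suppose that $x$ is adjacent to both pairs. Twist so that $x_{u_j}>0>x_{v_j}$ for $j=1,2$, and mutate the core into its wheel as above. This does not decrease $x_{u_j}$ or increase $x_{v_j}$. For the bowtie, $x$ and the rim form a wheel of type $W$, whose spokes have multiplicities $x_{u_j}+[x_y]_+$ and $|x_{v_j}|+[-x_y]_+$. By Lemma~\ref{lem:five}, $x_{u_j}=-x_{v_j}=1$ and $x_y=0$, and so the twists changed nothing.

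For the dumbbell, $x$ and the rim $u_1\to v_1\to u_2\to v_2\to y_1\leftarrow u_1$ form a wheel with six vertices. The edges $u_1\to v_1$ and $u_2\to v_2$ are special, and the only other possible oriented cycle is $\{x,u_1,y_1\}$. So $e\neq0$, the wheel is minimal, and Lemma~\ref{lem:six} gives $x_{u_j}=-x_{v_j}=1$. Then $x$ is the center of a bowtie, so this case does not occur.

Suppose that $x$ is adjacent to just one pair, say the first. Lemma~\ref{lem:handle} applies to the second handle, also after twists of the first. Hence $x_{u_1}=-x_{v_1}>0$. The edge $x\to u_1$ is not the pair of a handle, so it is simple. For the bowtie, $x$ is not adjacent to $y$, since the triangle $\{y,u_1,x\}$ would not be oriented.

It remains to bound an edge $\{x,z\}$ disjoint from the pairs. If $x$ and $z$ were both adjacent to both pairs, then $z$ would be the center of a bowtie, and $x$ could not be adjacent to it. So at most one of them is adjacent to some pair. Apply Lemma~\ref{lem:handle} to the subquiver formed by that pair, $\{x,z\}$ and a shortest path between them.
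\end{proof}

\begin{lemma}\label{lem:x6}
If $\Gamma\in\HH$ is connected and has $X_6$ as a proper subquiver, then $\Gamma=X_7$.
\end{lemma}

\begin{proof}
Let $X_6$ consist of the bowtie and a vertex $z$; by symmetry $z\to y$. Let $x$ be a further vertex adjacent to $X_6$. Mutating at $y$, $v_2$, $u_2$ in turn makes $\{z,u_1,y,u_2,v_2\}$ a bowtie with center $u_2$ and pairs $z\rightrightarrows u_1$ and $v_2\rightrightarrows y$. By Lemma~\ref{lem:core}, the final value of $(x_z,x_{u_1})$ is $(0,0)$ or $(1,-1)$.

At each of the three steps $u_1$ is an out-neighbor of the mutated vertex, so $x_{u_1}$ never decreases. Thus initially $x$ is not adjacent to the first pair, nor, by symmetry, to the second. We have $|x_y|\le1$ by Lemma~\ref{lem:handle}. If $x_y=1$, then $x_{u_1}$ becomes positive. If $x_y=0$, no entry changes, so $x_z=0$ and $x$ is not adjacent to $X_6$. Hence $x_y=-1$. The three mutations then keep $x_{u_1}=0$ and lower $x_z$ by two. So $y\to x\rightrightarrows z$, and we have $X_7$.

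We have shown that every neighbor of $X_6$ receives an arrow from $y$. By symmetry, every neighbor of the copy of $X_6$ formed by the bowtie and $x$ sends an arrow to $y$. An eighth vertex adjacent to $X_7$ would have to do both.
\end{proof}

We now use marked surfaces \cite{FST}. An ideal triangulation $T$ has a quiver $\Gamma(T)$ whose vertices are its arcs. Flips induce mutations, any two ideal triangulations are related by flips, and cutting along arcs of $T$ gives subquivers. By \cite[Theorems~13.5 and~13.6]{FT}, shear coordinates are a bijection from integral laminations to $\ZZ^T$, and they change under flips like the entries $x_\gamma$ of an additional vertex $x$.

The bowtie is the quiver of a once-punctured annulus, and the dumbbell is the quiver of a pair of pants, in both cases with one marked point on each boundary component. The arc $y_j$ is a loop around the $j$-th boundary component, and $u_j,v_j$ triangulate the annulus between them. Let $\Sigma$ be the surface of the core. Its \emph{cuffs} are the closed curves parallel to its boundary components.

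\begin{lemma}\label{lem:surface}
Let $\HH$ come from the mutation class of a connected quiver. If some member of $\HH$ has no $\ZZ$-grading and $\HH$ does not contain $X_6$, then the class comes from a triangulated surface.
\end{lemma}

\begin{proof}
Call a connected marked surface $S$ \emph{large} if its quivers belong to $\HH$ and $\Sigma$ is one of the pieces obtained by cutting $S$ along some non-crossing arcs. The surface $\Sigma$ is large. Let $S$ be large, and let $\Gamma(T)\cup\{x\}\in\HH$ be connected. It suffices to show that, for a suitable choice of $T$, this is again the quiver of a large surface. Let $L\ne\emptyset$ be the lamination on $S$ defined by $x$.

\case{Step 1} \emph{Every curve of $L$ is parallel to the boundary or to a part of it.} We use Dehn twists, as Felikson and Tumarkin do in \cite{FeT}. Choose $T$ so that $\Gamma(T)$ contains the core. Let $K$ be a simple closed curve which does not bound a disc with at most one puncture. Twisting $T$ along $K$ preserves its quiver, so by Lemma~\ref{lem:core} the shear coordinates of $L$ stay bounded under all powers of the twist. Hence $L$ has a finite orbit under the twist, and so it does not cross $K$.

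Unless $S$ is $\Sigma$ with additional boundary marked points, such curves $K$ cut $S$ into discs, once-punctured discs and collars of the boundary, and the claim follows. In the remaining case, cut along the cuffs. The only further possibility is a curve on the once-punctured annulus with both ends spiraling into the puncture. It would make $x$ adjacent to the center of the bowtie, giving $X_6$ by Lemmas~\ref{lem:handle} and~\ref{lem:core}. This proves the claim.

For a boundary segment $\sigma$, let $m(\sigma)$ be the number of curves of $L$ that run along the whole of $\sigma$. The \emph{support} consists of the segments with $m(\sigma)>0$. It is nonempty, and it includes a whole boundary component only if the parallel closed curve belongs to $L$. Call an arc \emph{covered} if it is parallel to a boundary interval consisting of segments of the support.

Consider a piece of $S$ that is cut out and triangulated without covered arcs and without self-folded triangles. The curves of $L$, drawn close to the boundary, meet these arcs minimally. Such a curve turns the same way in every triangle that it crosses, except where it runs along a side of the triangle. So, on the interior arcs of the piece,
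\begin{equation}\label{eq:shear}
(x_\gamma)=\sum_\sigma m(\sigma)\rho_\sigma ,
\end{equation}
where $\rho_\sigma$ records the arrows which the triangle containing $\sigma$ would contribute at $\sigma$ if $\sigma$ were an arc.

\case{Step 2} \emph{The support has at most two segments, unless $S$ is $\Sigma$ with additional boundary marked points and the support is one whole boundary component.} Take three segments of the support and join them by an embedded tripod. Suppose that no path between two ends of the tripod is parallel to a boundary interval meeting only segments of the support. Then the tripod thickens to a hexagon with the three segments as alternate sides. By \eqref{eq:shear}, $x$ and the sides of an inscribed triangle of diagonals form a vortex, which is impossible.

We try to choose such a tripod. Paths between different boundary components cause no difficulty. If exactly two of the segments lie on one component, join these first by a path which is not parallel to the boundary, and then attach the third. If all three lie on one component and the genus is positive, take a non-separating tripod.

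If all three lie on one component and the genus is zero, distribute the punctures and the other boundary components among the three complementary regions. If there are at least three of them, we leave no region empty. Otherwise there are exactly two, and $S$ is $\Sigma$ with additional boundary marked points. One region must then be empty, and we choose it to contain a segment outside the support. This fails only if the whole component lies in the support. As the three segments were arbitrary, the claim follows.

\case{Step 3} \emph{Always $m(\sigma)\le1$.} Let $\sigma$ belong to the support. Suppose that some cuff $K$ of $\Sigma$ does not belong to $L$ and is not parallel to the boundary component containing $\sigma$. Join one side of $K$ to $\sigma$ and the other side to a marked point, by disjoint paths. This thickens to an annulus bounded by $\sigma$ and an arc on one side and by a loop on the other. No curve of $L$ runs along that arc or that loop. Triangulate the annulus as a handle $(u,v,y)$, with $\sigma$ in the triangle cut off by $y$. By \eqref{eq:shear}, $x_u=x_v=0$ and $|x_y|=m(\sigma)$. So $m(\sigma)=1$ by Lemma~\ref{lem:handle}.

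If there is no such cuff, then all cuffs are parallel to the boundary of $S$. By Step 2, $S$ is then a once-punctured annulus whose other boundary component is a single segment $\sigma'$ of the support. Cut out a once-punctured quadrilateral with opposite sides $\sigma$ and $\sigma'$, and triangulate it by four arcs at the puncture. These arcs and $x$ form a wheel of type $W$ whose spokes have multiplicities $m(\sigma)$ and $m(\sigma')$. So $m(\sigma)=1$ by Lemma~\ref{lem:five}.

\case{Step 4} \emph{Conclusion.} Suppose that the support has at least three segments. By Steps 2 and 3, $L$ is a single cuff, and we may triangulate $\Sigma$ so that it crosses $u_1$ and $v_1$. The corresponding side $x'$ of $\Sigma$ is an arc of $S$ which cuts off a polygon with at least four sides. Some diagonal $t$ of this polygon is adjacent to $x'$ in $\Gamma(T)$, whereas $x$ is adjacent only to $u_1$ and $v_1$.

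Now the core together with $x$ and $x'$ is the quiver of a large surface $S'$, obtained by gluing a self-folded triangle with sides $x,x'$ to $\Sigma$. The lamination on $S'$ defined by $t$ has different coordinates at $x$ and $x'$, so it spirals into the enclosed puncture. This contradicts Step 1 for $S'$.

Thus the support is $\{\sigma\}$ or $\{\sigma,\sigma'\}$. Choose $T$ without self-folded triangles \cite[Lemma~2.13]{FST}. After a flip, we may assume that $\sigma$ and $\sigma'$ do not lie in one triangle. By \eqref{eq:shear}, $(x_\gamma)$ is $\rho_\sigma$ or $\rho_\sigma+\rho_{\sigma'}$. So $\Gamma(T)\cup\{x\}$ is the quiver of the surface obtained by attaching a triangle along $\sigma$, or by gluing $\sigma$ to $\sigma'$. This surface is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (iii) implies (ii). By Proposition~\ref{prop:proper} and reduction modulo two, so does (iv). Assume (ii). By Lemma~\ref{lem:stable}, all iterated mutations of the twin are admissible. This excludes vortices, which have no $\ZZ/2$-grading, and it excludes kites by Proposition~\ref{prop:mut}. So (ii) implies (i). None of this uses the hypotheses on $B$.

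Assume (i). By Lemmas~\ref{lem:x6} and~\ref{lem:surface} and the hypothesis on the class, every member of $\HH$ has a $\ZZ$-grading. No vertex is singular, so Proposition~\ref{prop:mut} shows that mutations of gradings are gradings, over both $\ZZ$ and $\ZZ/2$. Proposition~\ref{prop:proper} now gives (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The quivers excluded from Theorem~\ref{th:main} are mutation-finite \cite{FST,DO}. We check that every mutation-finite quiver satisfies (i). Its connected acyclic subquivers with three vertices have only simple edges, since otherwise they are mutation-infinite. In a kite this would force $w_{ik}=w_{kj}=1$, which is impossible. In a vortex it would force all edges to be simple, and then mutation at a vertex of the oriented triangle would produce an induced path of length two with a double edge. This proves the first statement.

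The bowtie has no twin, because a wheel of type $W$ has three oriented cycles. Hence $X_6$ and $X_7$ have none, and the second statement follows. Note also that the dumbbell has a twin by \cite{FLST} but is not totally proper, because a wheel of type $\Pi$ has no $\ZZ$-grading. These are the two examples mentioned after Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
Admissible companions restrict to subdiagrams. Conversely, by Lemma~\ref{lem:six}, a minimal diagram for $R=\ZZ/2$ has at most five vertices. The class of the bowtie is finite, so it contains no vortex, and all the diagrams with at most four vertices that it contains have admissible companions. It also contains a wheel of type $W$, which has none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acyclic}]
We may assume that $\Gamma(B_0)$ is connected. The unfolding theorem \cite[Theorem~2.16]{HL} provides a skew-symmetric matrix $b_0$, whose quiver is a locally finite tree, and a group $G$ of automorphisms whose orbits $I,J,K,\dots$ correspond to the indices of $B_0$. It has the following property. Let $b$ be obtained from $b_0$ by successively mutating at whole orbits, and let $B$ be the corresponding mutation of $B_0$. Then $b$ is locally finite and vanishes within each orbit, the nonzero entries $b_{i,j}$ with $i\in I$ and $j\in J$ have a common sign, and $B_{I,J}=\sum_{i\in I}b_{i,j}$ for $j\in J$. Write $c_j$ for the $\cc$-vectors of $b$, and $(\,,\,)$ for the symmetric form given by the generalized Cartan matrix of $b_0$.

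Sign coherence and the description of $(c_i,c_j)$ in Theorem~\ref{th:seven} remain valid for $b$. To see this, let $K_1,\dots,K_m$ be the orbits used, and let $F_m$ be any finite set of vertices. Going backwards, let $F_{r-1}$ consist of $F_r$ and the vertices of $K_r$ adjacent to $F_r$ before the $r$-th step. Restrict $b_0$ to the finite set $F_0$, and at step $r$ mutate at $K_r\cap F_{r-1}$. By induction, after step $r$ the matrix entries and the $\cc$-vectors indexed by $F_r$ are those of the infinite seed.

By $G$-equivariance, $\sgn c_j$ is constant on each orbit. So mutation at $K$ acts by $c_j'=c_j+\sum_{k\in K}[\epsilon b_{k,j}]_+c_k$ for $j\notin K$. Comparing this with \eqref{eq:c}, we obtain two facts by induction. First, for $j\in J$, adding the coordinates of $c_j$ over each orbit gives $\cc_J$; in particular, $\cc_J$ has the sign of $c_j$. Second, the sum $\sum_{i\in I}c_i$ is finite in each coordinate, and its coordinate at any vertex of $K$ is the $K$-th coordinate of $\cc_I^\vee$. Therefore
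\[
A_{I,J}=(\cc_I^\vee)^TA_0\cc_J=\sum_{i\in I}(c_i,c_j)\qquad(j\in J).
\]
For $I=J$ this equals $2$. For $I\ne J$ the terms are $\pm|b_{i,j}|$, with a common sign given by Theorem~\ref{th:seven}. So $A$ is a companion of $B$ with the stated positive edges.

If $\epsilon B_{K,J}>0$, this rule gives $A_{K,J}<0$, and \eqref{eq:c} reads
\[
\cc_J'=\cc_J-A_{K,J}\cc_K,\qquad(\cc_J^\vee)'=\cc_J^\vee-A_{J,K}\cc_K^\vee .
\]
This is the reflection of the root system in $\cc_K$. By induction, each $\cc_J$ is a real root with coroot $\cc_J^\vee$. Substituting these formulas shows that the companion of the mutated seed is $\mu_K^\epsilon(A)$. Hence $A$ is a twin.

Let $d$ be the $\ZZ$-labeling equal to $1$ on the positive edges and $0$ elsewhere. It is stable modulo two. No two consecutive edges of a directed path are positive, so all the sums $s_{IJ}$ lie in $\{0,1\}$. Hence $d$ is correct on triangles over $\ZZ$. If $\sgn\cc_K=-1$, then $d$ vanishes on the edges leaving $K$, and $\mu_Kd$ takes values in $\{0,1\}$. If $\sgn\cc_K=1$, then $d$ vanishes on the edges entering $K$. In this case, adding $1$ to $\mu_Kd$ on the edges into $K$ and subtracting $1$ on the edges out of $K$ gives an equivalent labeling with values in $\{0,1\}$.

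In both cases the resulting labeling agrees modulo two with that of $\mu_K^\epsilon(A)$, so the two are equal. Thus $d$ is stable over $\ZZ$. By Lemma~\ref{lem:stable}, $A$ is admissible and its positive edges form a balanced cut. By Proposition~\ref{prop:proper}, $B$ is totally proper.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AO} C. Amiot and S. Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014).
\bibitem{BGZ} M. Barot, C. Geiss and A. Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. 73 (2006).
\bibitem{CGK} M. Conforti, B. Gerards and A. Kapoor, \emph{A theorem of Truemper}, Combinatorica 20 (2000).
\bibitem{DO} H. Derksen and T. Owen, \emph{New graphs of finite mutation type}, Electron. J. Combin. 15 (2008).
\bibitem{FLST} A. Felikson, J. W. Lawson, M. Shapiro and P. Tumarkin, \emph{Cluster algebras from surfaces and extended affine Weyl groups}, arXiv:2008.00480.
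\bibitem{FeT} A. Felikson and P. Tumarkin, \emph{Cluster algebras of finite mutation type with coefficients}, J. Comb. Algebra 8 (2024).
\bibitem{FN} S. Fomin and S. Neville, \emph{Cyclically ordered quivers}, arXiv:2406.03604.
\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).
\bibitem{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).
\bibitem{HL} M. Huang and F. Li, \emph{Unfolding of sign-skew-symmetric cluster algebras and its applications to positivity and $F$-polynomials}, Adv. Math. 340 (2018); arXiv:1609.05981.
\bibitem{N} S. Neville, \emph{Mutation-acyclic quivers are totally proper}, arXiv:2409.17832.
\bibitem{S1} A. Seven, \emph{Cluster algebras and symmetric matrices}, arXiv:1201.4270.
\bibitem{S2} A. Seven, \emph{Cluster algebras and symmetrizable matrices}, arXiv:1701.02518.
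\bibitem{ST} D. Speyer and H. Thomas, \emph{Acyclic cluster algebras revisited}, arXiv:1203.0277.
\bibitem{T} K. Truemper, \emph{Alpha-balanced graphs and matrices and $GF(3)$-representability of matroids}, J. Combin. Theory Ser. B 32 (1982).
\bibitem{SS} \emph{A skew-symmetrizable extension of the theory of cyclically ordered quivers}, preprint, arXiv:2612.37821.
\end{thebibliography}

\end{document}
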